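\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Era}{\mathrm{Err}_a}
\newcommand{\Erb}{\mathrm{Err}_b}
\newcommand{\Erc}{\mathrm{Err}_c}
\newcommand{\Erh}{\mathrm{Err}_h}
\newcommand{\Erone}{\mathrm{Err}_1}
\newcommand{\Erxi}{\mathrm{Err}_\xi}
\newcommand{\Eri}{\mathrm{Err}_{\mathrm{int}}}
\newcommand{\Ero}{\mathrm{Err}_{\mathrm{opt}}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tridiag}{tridiag}

\begin{document}

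\title{Optimal computable error bounds for Krylov approximations\\
to matrix exponentials and $\varphi$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best possible a~posteriori error bound for the Krylov approximation of
a nonexpansive matrix exponential, and of the associated $\varphi$-functions,
is determined. Here `best possible' refers to all bounds which use only the
Arnoldi coefficients. The optimal bound is characterized by a minimum
principle, valid for every step size and Krylov dimension, and it can be
computed to any accuracy without access to the large matrix.
Furthermore, inexpensive bounds are derived which improve on the bound of
Jawecki, Auzinger and Koch, on its later refinement by Jawecki, and on the
exact defect integral underlying both. For Hermitian problems a closed-form
bound is shown to be optimal up to the factor $\sqrt3$ for all step sizes.
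A similar result holds for non-normal problems with real Ritz values.
For skew-Hermitian problems the factor is $1+\mathcal O(1/m)$, for step sizes
up to a fixed multiple of the Krylov dimension~$m$. Two model problems show
that the gain over the earlier bounds is unbounded.
\end{abstract}

\section{Introduction}

We study a~posteriori error bounds for the Krylov approximation of the solution
$\psi(t)=\ee^{tA}v$ of
\[
\psi'(t)=A\psi(t),\qquad \psi(0)=v,
\]
and more generally of $\varphi_p(tA)v$. The problem is assumed to be
nonexpansive, i.e., the field of values of $A$ lies in the closed left
half-plane. After $m$ Arnoldi steps one knows a Hessenberg matrix $T_m$ and
one further subdiagonal entry $\tau$. We ask how small an error can be
certified from these data.

\paragraph{Overview on earlier results.}
The analysis of the method goes back to~\cite{Sa92,HL97}, among others.
A~posteriori bounds are usually based on the defect (residual),
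see~\cite{CM97,DGK98,Lu08,BGH13,JL15,WY17}: the error is at most the time
integral $\Eri$ of the defect norm. Jawecki, Auzinger and
Koch~\cite[Theorems~1 and~2]{JAK} bounded this integral by
\[
\Era=\tau\gamma_m\frac{t^m}{(m+p)!},
\]
where $\gamma_m$ is the product of the subdiagonal entries of $T_m$, and they
proved that $\Era$ is asymptotically correct for $t\to0$. For Hermitian $A$
they showed that $\Eri$ equals Saad's estimate $\Erone$.
Jawecki~\cite{Ja22} refined $\Era$ to a bound $\Erxi$ involving the real parts
of the Ritz values. Altogether,
\begin{equation}\label{chain}
\text{error}\;\le\;\Eri\;\le\;\Erxi\;\le\;\Era .
\end{equation}
For real Ritz values $\Erxi=\Eri$, so that a better estimate of the integral
can gain nothing.

A second line of work, for Hermitian matrices, relates the error to shifted
linear systems. Gauss--Radau bounds~\cite{GM10} are used for rational and
Stieltjes functions in~\cite{FKLR13,FS16}. Chen, Greenbaum, Musco and
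Musco~\cite{CGMM22} reduce the error for general analytic functions to that of
a single shifted system; see~\cite{Si24} for rational Krylov methods.
Our Theorem~\ref{thm:upper} adopts this idea of a single shift.
The near-optimality results of~\cite{CP26} address a different question, namely
the quality of the Lanczos approximation itself. We are not aware of earlier
work which identifies the optimal a~posteriori bound for the exponential, or
proves that a given bound is within a constant factor of it for all $t$ and $m$.

\paragraph{Overview on the present results.}
Notation is fixed in Section~\ref{sec:setting}. The bounds~\eqref{chain} make
no use of the orthogonality of the defect to the Krylov subspace. In
Section~\ref{sec:upper} this orthogonality is turned into a computable factor
$\alpha(\zeta)<1$, which leads to a family of bounds $\Erb(\zeta)$
(Theorem~\ref{thm:upper}). In Section~\ref{sec:opt} we determine the smallest
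valid bound $\Ero$, for arbitrary data (Theorem~\ref{thm:opt}), and show how to
compute it. Thus~\eqref{chain} is sharpened to
\[
\text{error}\;\le\;\Ero\;\le\;\inf_\zeta\Erb(\zeta)\;\le\;\Eri\;\le\;\Erxi\;\le\;\Era ,
\]
and the first inequality cannot be improved.

In Section~\ref{sec:sharp} we prove that explicit choices of $\zeta$ give
$\Ero$ up to absolute constants. This holds for all $t$ if the Ritz values are
real (Theorem~\ref{thm:real}), and for step sizes up to a multiple of $m$ in
general (Theorem~\ref{thm:disc}). Section~\ref{sec:herm} is devoted to the
Hermitian case, where the constant is $\sqrt3$ (Theorem~\ref{thm:herm}).
In Section~\ref{sec:ex} we show that the gain over $\Eri$ is at least of order
$\sqrt m$ for a heat equation, and that the gain over $\Erxi$ and $\Era$ is
exponential in $m$ for a Schr\"odinger equation.

\section{Problem setting, Krylov data, and defect-based representation of the error}
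\label{sec:setting}

Let $A\in\C^{n\times n}$ be \emph{dissipative}, $\real x^\ast Ax\le0$ for all
$x$; this is the nonexpansive case of~\cite{JAK}. The unimodular prefactor
$\sigma$ used there is absorbed into $A$, which changes neither the
approximation nor $\tau$ and $\gamma_m$. We fix $v$ with $\|v\|_2=1$, a step
size $t>0$ and an integer $p\ge0$, and we write
$\varphi_p(z)=\sum_{k\ge0}z^k/(k+p)!$, so that $\varphi_0=\exp$.
The closed left half-plane is denoted by $\C_-$. Exact arithmetic is assumed.

\paragraph{Krylov data and associated polynomials.}
We exclude a breakdown, in which case the approximation is exact.
Then the Arnoldi iteration gives orthonormal vectors
$v_1=v,v_2,\ldots,v_{m+1}$ with
\begin{equation}\label{arnoldi}
AV_m=V_mT_m+\tau\,v_{m+1}e_m^\ast,\qquad V_m=[v_1,\ldots,v_m],\quad \tau>0,
\end{equation}
where $T_m$ is dissipative and upper Hessenberg with positive subdiagonal.
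We call $(T_m,\tau)$ the \emph{Krylov data}. The eigenvalues
$\lambda_1,\ldots,\lambda_m$ of $T_m$ are the Ritz values. We set
\[
M=m+p,\qquad \lambda_{m+1}=\dots=\lambda_M=0 .
\]
Let $\Pol_m$ be the space of polynomials of degree at most $m$.
By~\eqref{arnoldi}, $v_{j+1}=\pi_j(A)v$ with polynomials
$\pi_0=1,\pi_1,\ldots,\pi_m$ which depend only on the data and satisfy
\[
\big(\pi_0(z),\ldots,\pi_{m-1}(z)\big)(z-T_m)=\tau\,\pi_m(z)\,e_m^\ast .
\]
They form an orthonormal basis of $\Pol_m$ for the norm $\|q\|=\|q(A)v\|_2$,
so this norm is also determined by the data. Throughout, $\zeta$ is a complex
number with $\eta=\real\zeta>0$, and
\begin{equation}\label{alpha}
\alpha(\zeta)=\big(1+\tau^2\|e_m^\ast(\zeta-T_m)^{-1}\|_2^2\big)^{-1/2}
=\frac{|\pi_m(\zeta)|}{\big(\sum_{j=0}^m|\pi_j(\zeta)|^2\big)^{1/2}}<1 .
\end{equation}
This is the ratio of the GMRES and FOM residual norms for
$(\zeta-A)x=v$, cf.~\cite{Sa03}. Its evaluation takes $\mathcal O(m^2)$
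operations, or $\mathcal O(m)$ for tridiagonal $T_m$.

Let $k_\zeta$ be the polynomial $\sum_{j=0}^m\overline{\pi_j(\zeta)}\,\pi_j$,
normalized to $\|k_\zeta\|=1$. It is orthogonal to all elements of $\Pol_m$
which vanish at $\zeta$. Hence each $q\in\Pol_m$ has the orthogonal
decomposition
\begin{equation}\label{split}
q=(\zeta-z)\,x+a\,k_\zeta,\qquad x\in\Pol_{m-1},\quad a=q(\zeta)/k_\zeta(\zeta),
\end{equation}
and $|a|=\alpha(\zeta)$ for $q=\pi_m$.

\paragraph{Representation of the error.}
The error is $L^p_m(t)v=\varphi_p(tA)v-V_m\varphi_p(tT_m)e_1$.
We use the scaled scalar defect
\begin{equation}\label{defect}
d(s)=\tau\,t^{-p}s^p\,e_m^\ast\varphi_p(sT_m)e_1
    =\tau\gamma_m t^{-p}\exp_s[\lambda_1,\ldots,\lambda_M],
\end{equation}
where $\exp_s[\,\cdots]$ is a divided difference of $z\mapsto\ee^{sz}$.
Variation of constants gives
\begin{equation}\label{repr}
L^p_m(t)v=F(A)v_{m+1}=g(A)v,\qquad
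F(z)=\int_0^t\ee^{(t-s)z}d(s)\,\dd s,\quad g=F\pi_m ;
\end{equation}
see~\cite[Section~3]{Ja22} for~\eqref{defect} and~\eqref{repr}.
The entire functions $F$ and $g$ are determined by the data, $t$ and $p$.
The bounds in~\eqref{chain} are
\[
\Eri=\int_0^t|d(s)|\,\dd s,\qquad
\Erxi=\tau\gamma_m t^{-p}\int_0^t\exp_s[\real\lambda_1,\ldots,\real\lambda_M]\,\dd s .
\]

We shall use von Neumann's inequality in the following form, which follows
from the unitary dilation theorem~\cite{Pa02} by a Cayley transform.
If $h_0,\ldots,h_k$ are analytic near $\C_-$, then
\begin{equation}\label{vN}
\Big\|\sum_j h_j(A)x_j\Big\|_2^2\le
\sup_{z\in\C_-}\sum_j|h_j(z)|^2\,\cdot\sum_j\|x_j\|_2^2 .
\end{equation}

\section{An improved upper error bound for the nonexpansive case}\label{sec:upper}

Dissipativity alone gives $\|(\zeta-A)^{-1}\|_2\le1/\eta$. On the vector
$v_{m+1}$ the resolvent is smaller.

\begin{proposition}\label{prop:res}
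We have $\|(\zeta-A)^{-1}v_{m+1}\|_2\le\alpha(\zeta)/\eta$.
\end{proposition}

\begin{proof}
Let $B=\zeta-A$, so that $\real y^\ast By\ge\eta\|y\|_2^2$ for all $y$.
By~\eqref{split}, $v_{m+1}=Bx+r$ with $x$ in the range of $V_m$ and
$\|r\|_2=\alpha(\zeta)$. Since $x\perp v_{m+1}$, we have
$\real x^\ast r=-\real x^\ast Bx\le-\eta\|x\|_2^2$. Expanding the square shows
\begin{equation}\label{ball}
\|2\eta x+r\|_2\le\alpha(\zeta).
\end{equation}
The vector $y=B^{-1}r$ satisfies $\real y^\ast r\ge\eta\|y\|_2^2$, whence
$\|2\eta y-r\|_2\le\alpha(\zeta)$. Now $B^{-1}v_{m+1}=x+y$, and the triangle
inequality gives $2\eta\|x+y\|_2\le2\alpha(\zeta)$.
\end{proof}

\begin{theorem}[Computable upper bound]\label{thm:upper}
For every $\zeta$ with $\eta=\real\zeta>0$,
\begin{equation}\label{errb}
\|L^p_m(t)v\|_2\le
\Erb(\zeta):=\frac{\alpha(\zeta)}{\eta}\sup_{z\in\C_-}|(\zeta-z)F(z)|
\le\frac{\alpha(\zeta)}{\eta}\big(|d(t)|+\varepsilon(\zeta)\big),
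\end{equation}
where $\varepsilon(\zeta)=|d(0)|+\int_0^t|d'(s)-\zeta d(s)|\,\dd s$.
The infimum over $\zeta$ of either bound is at most $\Eri$.
\end{theorem}

\begin{proof}
With $h(z)=(\zeta-z)F(z)$ we have $L^p_m(t)v=h(A)(\zeta-A)^{-1}v_{m+1}$.
The first inequality follows from~\eqref{vN} and Proposition~\ref{prop:res}.
Integration by parts gives
\[
h(z)=d(t)-\ee^{tz}d(0)-\int_0^t\ee^{(t-s)z}\big(d'(s)-\zeta d(s)\big)\,\dd s,
\]
and therefore
\begin{equation}\label{nearconst}
|(\zeta-z)F(z)-d(t)|\le\varepsilon(\zeta),\qquad z\in\C_- .
\end{equation}
This proves the second inequality. Finally, $\alpha(\zeta)<1$, and
$(|d(t)|+\varepsilon(\zeta))/\zeta\to\Eri$ for real $\zeta\to\infty$.
\end{proof}

\begin{remark}
Numerical quadrature can be avoided for arbitrary data. By the
Cauchy--Schwarz inequality,
\[
\varepsilon(\zeta)\le|d(0)|+
\Big(\frac1\eta\int_0^t\ee^{\eta(t-s)}|d'(s)-\zeta d(s)|^2\,\dd s\Big)^{1/2}.
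\]
Since $d(s)$ is a multiple of an entry of an $M\times M$ matrix exponential,
this integral is obtained exactly from one exponential of order $2M$,
see~\cite{VL78}.
\end{remark}

\paragraph{Real Ritz values.}
The divided difference in~\eqref{defect} is the convolution on $[0,\infty)$ of
the functions $\ee^{\lambda_js}$. Convolution preserves
log-concavity~\cite{Pr73}. Thus, for real Ritz values, $d$ is positive and
log-concave on $(0,\infty)$, and
\[
\Eri=\Erxi=\Erone:=\tau\,t\,e_m^\ast\varphi_{p+1}(tT_m)e_1 .
\]
Moreover,
\begin{equation}\label{density}
F(z)=\Erone\int_0^t\ee^{rz}f(r)\,\dd r,\qquad f(r)=d(t-r)/\Erone,
\end{equation}
where $f$ is a log-concave probability density on $[0,t]$. We write $K=\max f$.
If $d'(t)\ge0$, then simply $K=d(t)/\Erone$.

\begin{corollary}\label{cor:real}
If the Ritz values are real and $\zeta_\ast=\sqrt{12}\,K$, then
\[
\|L^p_m(t)v\|_2\le\Erb(\zeta_\ast)=\alpha(\zeta_\ast)\,\Erone<\Erone .
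\]
\end{corollary}

\begin{proof}
For $0<u<K$ the set $\{f>u\}$ is an interval, of length $l(u)$ say, and
$\int_0^Kl(u)\,\dd u=1$. We use $\sin^2x\le x^2/(1+x^2/3)$, which follows from
the Laurent series of $1/\sin^2x$ for $|x|<\pi$ and is trivial otherwise.
For real $y\ne0$ we obtain
\[
\frac{|F(\ii y)|}{\Erone}\le\int_0^K\frac{2|\sin(y\,l(u)/2)|}{|y|}\,\dd u
\le\int_0^K\frac{l(u)\,\dd u}{\sqrt{1+y^2l(u)^2/12}}
\le\frac1{\sqrt{1+y^2/\zeta_\ast^2}} .
\]
The last step is Jensen's inequality, the integrand being concave in $l$.
The function $(\zeta_\ast-z)F(z)$ is bounded on $\C_-$ by~\eqref{nearconst}.
By the maximum principle its modulus is at most $\zeta_\ast\Erone$, with
equality at $z=0$.
\end{proof}

\section{The optimal upper error bound}\label{sec:opt}

A dissipative matrix $A'$ and a unit vector $v'$, of any finite dimension, form
an \emph{admissible pair} if they produce the given data $(T_m,\tau)$.
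By~\eqref{repr} the Krylov error of such a pair is $g(A')v'$. We define
\[
\Ero=\sup\{\|g(A')v'\|_2:\ (A',v')\text{ admissible}\}.
\]
A quantity depending only on $T_m,\tau,t,p$ is a valid error bound for the
nonexpansive case if and only if it is at least $\Ero$. In particular,
$\Ero\le\Erb(\zeta)$.

\paragraph{Construction of admissible pairs.}
The following completion argument, a variant of that of Parrott~\cite{Pa78},
allows us to replace equality of the data by an inequality.

\begin{proposition}\label{prop:dom}
Let $X$ be a dissipative operator on a finite-dimensional Hilbert space $H$,
and let $w\in H$ satisfy $\|q(X)w\|\le\|q\|$ for all $q\in\Pol_m$. Then
$\|g(X)w\|\le\Ero$. If $X$ and $T_m$ are skew-Hermitian, the supremum defining
$\Ero$ may be restricted to skew-Hermitian $A'$ in this statement.
\end{proposition}

\begin{proof}
Replacing $w$ by $cw$ and letting $c\uparrow1$, we may assume that
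$J\colon q\mapsto q(X)w$ has norm less than~$1$. Then
$\iota q=(Jq,(I-J^\ast J)^{1/2}q)$ is an isometry of $\Pol_m$ into
$\mathcal H=H\oplus\Pol_m$, and $S=\iota\Pol_{m-1}$ intersects $H$ trivially.
Choose a subspace $U$ such that $\mathcal H$ is the direct, not necessarily
orthogonal, sum of $S$, $H$ and $U$. Let $P$ be the orthogonal projection onto
$H$, and define $Z\colon S\to\mathcal H$ by $Z\iota q=\iota(zq)$. We have
$\real\langle Zx,x\rangle\le0$ and $PZx=XPx$ for $x\in S$.

We define a sesquilinear form $a$ on $\mathcal H$ blockwise. First, let
\[
a(x,y)=\langle Zx,y\rangle\quad(x\in S,\ y\in\mathcal H),\qquad
a(x,y)=\langle XPx,y\rangle\quad(x\in\mathcal H,\ y\in H).
\]
These rules agree on $S\times H$. On $H\times S$, $U\times S$ and $H\times U$
let $a(x,y)=-\overline{a(y,x)}$, and on $U\times U$ let $a=0$.
For $x=x_S+x_H+x_U$ the mixed terms cancel in the real part, so that
\[
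\real a(x,x)=\real\langle Zx_S,x_S\rangle+\real\langle Xx_H,x_H\rangle\le0 .
\]
Hence the operator $A'$ with $\langle A'x,y\rangle=a(x,y)$ is dissipative.
It is skew-Hermitian if $T_m$ and $X$ are, since then both terms vanish.
As $A'$ extends $Z$, the vector $v'=\iota1$ satisfies $q(A')v'=\iota q$ for
$q\in\Pol_m$, so $(A',v')$ is admissible. Finally, $PA'=XP$ and $Pv'=w$ imply
$Pg(A')v'=g(X)w$.
\end{proof}

\paragraph{A minimum principle.}
We need Leech's theorem~\cite{Le14,AM02}, stated here for the half-plane.
Let $q_0,\ldots,q_m,g$ be bounded and analytic for $\real z<0$. Suppose that
the matrix
\begin{equation}\label{pick}
\Pi=\bigg(\frac{\sum_jq_j(z_a)\overline{q_j(z_b)}-g(z_a)\overline{g(z_b)}}
{-z_a-\overline{z_b}}\bigg)_{a,b=1}^N
\end{equation}
is positive semidefinite for every finite set of points $z_a$ with
$\real z_a<0$. Then there are analytic functions $h_j$ with
\begin{equation}\label{cert}
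g=\sum_{j=0}^mh_jq_j,\qquad \sum_{j=0}^m|h_j|^2\le1\qquad\text{for }\real z<0 .
\end{equation}
After division by $(1-z)^m$, this applies to $q_j\in\Pol_m$ and $g=F\pi_m$.

\begin{theorem}[Optimal upper bound]\label{thm:opt}
For all Krylov data, all $t>0$ and all $p\ge0$,
\[
\Ero=\min\Big(\sum_{j=0}^m\|q_j\|^2\Big)^{1/2},
\]
where the minimum is taken over all representations~\eqref{cert} with
$q_j\in\Pol_m$ and analytic $h_j$.
\end{theorem}

\begin{proof}
Given~\eqref{cert}, an admissible pair and $\delta>0$, inequality~\eqref{vN}
yields
\[
\|g(A'-\delta)v'\|_2^2\le\sum_j\|q_j(A'-\delta)v'\|_2^2 .
\]
Letting $\delta\to0$ we find $\Ero^2\le\sum_j\|q_j\|^2$.

For the converse, let $\mathcal Q$ be the compact convex set of positive
semidefinite matrices $Q$ of order $m+1$ with $\tr Q\le\Ero^2$. Write
$Q=\sum_{j=0}^mc_jc_j^\ast$, and let $q_j$ have the coefficient vector $c_j$ in
the basis $\pi_0,\ldots,\pi_m$. Then $\tr Q=\sum_j\|q_j\|^2$, and for fixed
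points $z_1,\ldots,z_N$ the matrix~\eqref{pick} is an affine function $\Pi(Q)$
of $Q$.

Let $X=\diag(z_1,\ldots,z_N)$ and $w=(1,\ldots,1)^\ast$. For a positive definite
matrix $Y$, equip $\C^N$ with the inner product
\[
\langle x,y\rangle_Y=\int_0^\infty(\ee^{sX}y)^\ast\,Y\,\ee^{sX}x\,\dd s
=\sum_{a,b}\frac{Y_{ba}\,x_a\overline{y_b}}{-z_a-\overline{z_b}} .
\]
Then $2\real\langle Xx,x\rangle_Y=-x^\ast Yx\le0$, and
\[
\tr\big(Y\,\Pi(Q)\big)=\sum_j\|q_j(X)w\|_Y^2-\|g(X)w\|_Y^2 .
\]
Let $c=\max\{\|q(X)w\|_Y: q\in\Pol_m,\ \|q\|=1\}>0$.
Proposition~\ref{prop:dom}, applied to $w/c$, shows
\[
\max_{Q\in\mathcal Q}\tr\big(Y\,\Pi(Q)\big)=c^2\,\Ero^2-\|g(X)w\|_Y^2\ge0 .
\]
By continuity the maximum is nonnegative for all positive semidefinite $Y$ of
trace one. The minimax theorem now provides $Q\in\mathcal Q$ with
$\tr(Y\,\Pi(Q))\ge0$ for all these $Y$, that is, $\Pi(Q)$ is positive
semidefinite. The sets of such $Q$, indexed by the finite point sets, are
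closed and have the finite intersection property. Hence one $Q\in\mathcal Q$
serves for all point sets, and Leech's theorem gives~\eqref{cert} with
$\sum_j\|q_j\|^2\le\Ero^2$.
\end{proof}

Each bound in~\eqref{chain} corresponds to a representation~\eqref{cert} with a
single term and $q_0$ a multiple of $\pi_m$. For Schr\"odinger-type problems a
single term always suffices, provided that $q_0$ is allowed to vary. The result
then takes the form of the Chebyshev--Markov duality for moment
problems~\cite{KN77}. For skew-Hermitian $T_m$ we use the skew-Hermitian
admissible pairs
\begin{equation}\label{Ac}
A_c=\begin{bmatrix}T_m&-\tau e_m\\ \tau e_m^\ast&\ii c\end{bmatrix},
\qquad v'=e_1,\qquad c\in\R .
\end{equation}

\begin{corollary}\label{cor:skew}
Let $T_m$ be skew-Hermitian. Then
\[
\Ero=\min\{\|q\|:\ q\in\Pol_m,\ |q|\ge|g|\text{ on }\ii\R\},
\]
and $\Ero$ is unchanged if only skew-Hermitian $A'$ are admitted. In particular,
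\[
\Gamma\le\Ero\le\sqrt{m+1}\;\Gamma,\qquad
\Gamma=\sup_{z\in\ii\R}|g(z)|\Big(\sum_{j=0}^m|\pi_j(z)|^2\Big)^{-1/2}.
\]
\end{corollary}

\begin{proof}
By the Fej\'er--Riesz theorem, a nonzero sum $\sum_j|q_j|^2$ with
$q_j\in\Pol_m$ equals $|q|^2$ on $\ii\R$ for some $q\in\Pol_m$ without zeros in
$\real z<0$. The spectral theorem for $A_0$ shows $\|q\|^2=\sum_j\|q_j\|^2$.
Thus a majorant $q$ of $|g|$ may be assumed to have no zeros in $\real z<0$.
Then $g/q$ is analytic and polynomially bounded on $\C_-$, and $|g/q|\le1$ by
the Phragm\'en--Lindel\"of principle. Theorem~\ref{thm:opt} gives
$\Ero\le\|q\|$.

Let $W\le\Ero$ be the supremum over skew-Hermitian admissible pairs. We repeat
the minimax argument with $W$ in place of $\Ero$, with points $z_a\in\ii\R$,
diagonal $Y$, the inner product $y^\ast Yx$, and
$\Pi(Q)=\diag(\sum_j|q_j(z_a)|^2-|g(z_a)|^2)$. Now $X$ is skew-Hermitian, so the
last statement of Proposition~\ref{prop:dom} applies. We obtain
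$\sum_j|q_j|^2\ge|g|^2$ on $\ii\R$ with $\sum_j\|q_j\|^2\le W^2$, and hence a
majorant with $\|q\|\le W$. This proves the first two claims.

The lower bound $\Gamma$ follows from
$|q(z)|^2\le\|q\|^2\sum_j|\pi_j(z)|^2$, and the upper bound from the choice
$|q|^2=\Gamma^2\sum_j|\pi_j|^2$.
\end{proof}

\paragraph{Computation of the optimal bound.}
We optimize over Gram matrices, as in the performance estimation technique
of~\cite{DT14}. Assume $M\ge2$, so that $d(0)=0$. For $N\ge1$ let $\eta=N/(2t)$
and
\[
F_N(z)=\sum_{j=0}^N\frac{F^{(j)}(-\eta)}{j!}\Big(\frac{\eta^2}{\eta-z}\Big)^j,\qquad
\mathcal R=\frac{\Pol_{m+N}}{(\eta-z)^N},\qquad
\mathcal R_0=\frac{\Pol_{m+N-1}}{(\eta-z)^N}.
\]
Let $W_N^2$ be the supremum of $G(F_N\pi_m,F_N\pi_m)$ over all positive
semidefinite Hermitian forms $G$ on $\mathcal R$ with
\[
G(q,q)=\|q\|^2\quad(q\in\Pol_m),\qquad \real G(zh,h)\le0\quad(h\in\mathcal R_0).
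\]
This is a semidefinite program of order $m+N+1$, independent of $n$.

\begin{proposition}\label{prop:sdp}
With $a(s)=(t-s)d(s)$ and $C=|a'(0)|+|a'(t)|+\int_0^t|a''(s)|\,\dd s$,
\[
|\Ero-W_N|\le\frac{2tC}{N}+\Big(\frac{\sqrt{\ee}}2\Big)^N\Eri .
\]
\end{proposition}

\begin{proof}
Every admissible pair defines a feasible form by $G(h,h)=\|h(A')v'\|_2^2$.
Conversely, let $G$ be feasible and positive definite. Multiplication by $z$
maps $\mathcal R_0$ into $\mathcal R=\mathcal R_0\oplus\mathcal R_0^\perp$, with
blocks $Z_1,Z_2$. Its extension
$A'=\big[\begin{smallmatrix}Z_1&-Z_2^\ast\\ Z_2&0\end{smallmatrix}\big]$ is
dissipative. For $h_0=(\eta-z)^{-N}$ and $q\in\Pol_{m+N}$ we have
$q(A')h_0=qh_0$, and therefore $h(A')1=h$ for $h\in\mathcal R$. So $G$ comes
from the admissible pair $(A',1)$. One positive definite feasible form is
obtained from $v'=e_1$ and
\[
A'=\begin{bmatrix}T_m&-\tau e_me_1^\ast\\ \tau e_1e_m^\ast&\tridiag(1,0,-1)\end{bmatrix}
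\]
of order $m+N+1$. By convexity, such forms are dense in the feasible set.
Hence $W_N$ is the supremum of $\|F_N(A')\pi_m(A')v'\|_2$ over admissible pairs,
and~\eqref{vN} gives $|\Ero-W_N|\le\sup_{\C_-}|F-F_N|$.

We have $F'(z)=\int_0^t\ee^{(t-s)z}a(s)\,\dd s$ with $a(0)=a(t)=0$. Two
integrations by parts show $|z^2F'(z)|\le C$ on $\C_-$, i.e., $F$ is Lipschitz
with constant $C$ in the variable $1/z$. The point
$z_\eta=-\eta+\eta^2/(\eta-z)$ satisfies $1/z_\eta=1/z-1/\eta$, whence
$|F(z)-F(z_\eta)|\le C/\eta$. Finally, $F_N(z)$ is a partial sum of the Taylor
series of $F(z_\eta)$ about $-\eta$, and $|z_\eta+\eta|\le\eta$. Thus
\[
|F(z_\eta)-F_N(z)|\le\int_0^t|d(t-r)|\,\ee^{-\eta r}\sum_{j>N}\frac{(\eta r)^j}{j!}\,\dd r
\le2^{-N}\ee^{\eta t}\,\Eri . \qedhere
\]
\end{proof}

\section{Sharpness of the explicit bounds for finite step sizes}\label{sec:sharp}

A semidefinite program is too expensive for routine step size control.
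We now show that the explicit bounds lose only a constant factor in two
important situations.

\paragraph{A lower bound for $\Ero$.}
The map $b(z)=(\zeta-z)/(\bar\zeta+z)$ takes the right half-plane onto the unit
disc, with $b(\zeta)=0$. Normalized arc length corresponds to the measure
$\dd\omega=\eta\,\dd y/(\pi|\zeta-\ii y|^2)$ on $\ii\R$. This is the harmonic
measure of the right half-plane at $\zeta$, and also of the left half-plane at
$-\bar\zeta$. The next proof uses an analogue of the Bernstein--Szeg\H o measure
from the theory of orthogonal polynomials.

\begin{proposition}\label{prop:lower}
The function $\Psi=\pi_m/k_\zeta$ is bounded and analytic for $\real z\ge0$,
with $|\Psi(\zeta)|=\alpha(\zeta)$, and
\begin{subequations}
\begin{gather}
\Ero^2\ge\int|F\,\Psi|^2\,\dd\omega\ge\alpha(\zeta)^2\,|F(-\bar\zeta)|^2,\label{lowera}\\
\int|(1+b)\,\Psi|^2\,\dd\omega\le2\,\alpha(\zeta)^2.\label{lowerb}
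\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
Starting from any $q_0\in\Pol_m$, we apply~\eqref{split} recursively,
\[
q_j=(\zeta-z)x_j+a_jk_\zeta,\qquad q_{j+1}=(\bar\zeta+z)x_j .
\]
Dissipativity gives $\|(\bar\zeta+z)x_j\|\le\|(\zeta-z)x_j\|$, and so
$\|q_{j+1}\|^2+|a_j|^2\le\|q_j\|^2$. Since $q_j=a_jk_\zeta+b\,q_{j+1}$ and the
sequence $q_j$ is bounded,
\[
q_0/k_\zeta=\sum_{j\ge0}a_jb^j\quad(\real z>0),\qquad\sum_{j\ge0}|a_j|^2\le\|q_0\|^2 .
\]
A rational function of $b$ with square summable Taylor coefficients has no pole
in the closed unit disc. This proves the assertions on $\Psi$, and Parseval's
identity gives
\begin{equation}\label{BS}
\int|q/k_\zeta|^2\,\dd\omega\le\|q\|^2,\qquad q\in\Pol_m .
\end{equation}

By Richter's theorem~\cite{Ri57}, the integrals of finitely many integrable
functions with respect to a finite positive measure are reproduced by a
positive measure with finite support. We apply this to $|k_\zeta|^{-2}\dd\omega$
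and the functions $1,y,\ldots,y^{2m}$ and $|g(\ii y)|^2$; the latter is
integrable because $F$ is bounded on $\ii\R$. Let $X$ be the diagonal matrix of
the resulting nodes on $\ii\R$, and $w$ the vector of square roots of the
weights. By~\eqref{BS}, Proposition~\ref{prop:dom} applies and yields the first
inequality in~\eqref{lowera}. The second follows from Jensen's inequality and
the subharmonicity of $\log|F|$ on the left and of $\log|\Psi|$ on the right
half-plane:
\[
\log\int|F\Psi|^2\dd\omega\ge\int\log|F|^2\dd\omega+\int\log|\Psi|^2\dd\omega
\ge\log|F(-\bar\zeta)|^2+\log|\Psi(\zeta)|^2 .
\]

For $q_0=\pi_m$ we have $(1+b)\Psi=a_0+b\,(q_0+q_1)/k_\zeta$, and the two terms
are orthogonal in $L^2(\omega)$. Here $|a_0|=\alpha(\zeta)$, and
$q_0+q_1=2\eta x_0+a_0k_\zeta$ has norm at most $\alpha(\zeta)$
by~\eqref{ball}. Now~\eqref{BS} implies~\eqref{lowerb}.
\end{proof}

\paragraph{Real Ritz values, arbitrary step size.}
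We recall a comparison argument from reliability theory~\cite{BP75}.
If $h\ge0$ is log-concave on $[0,\infty)$ with $h(0)=1$ and
$\int_0^\infty h=\mu>0$, then
\begin{equation}\label{crossing}
\int_0^\infty\ee^{rz}h(r)\,\dd r\ge\frac{\mu}{1-\mu z},\qquad z\le0 .
\end{equation}
Indeed, $h(r)-\ee^{-r/\mu}$ has integral zero and changes sign at most once,
from plus to minus, while $\ee^{rz}$ is nonincreasing in $r$.

\begin{theorem}[Sharpness for real Ritz values]\label{thm:real}
If the Ritz values are real, the bound of Corollary~\ref{cor:real} satisfies
\[
\Ero\le\alpha(\zeta_\ast)\,\Erone\le28\,\Ero
\]
for all $t$, $m$ and $p$. If $d'(t)\ge0$, the constant $28$ can be replaced by
$1+\sqrt{12}<4.5$.
\end{theorem}

\begin{proof}
Only the upper estimates remain to be shown. If $d'(t)\ge0$, then $K=f(0)$,
and~\eqref{crossing} with $h=f/K$ gives
$F(-\zeta_\ast)\ge\Erone/(1+\sqrt{12})$. The claim follows from~\eqref{lowera}.

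In general we take $\zeta=\eta=K/\sqrt2$. A log-concave density with maximum
$K$ has variance at most $K^{-2}$, see~\cite{BC15}. Using $\cos x\ge1-x^2/2$ we
obtain, for $|y|\le\eta$,
\[
\frac{|F(\ii y)|^2}{\Erone^2}=\iint\cos\big(y(r-s)\big)f(r)f(s)\,\dd r\,\dd s
\ge1-\frac{y^2}{2\eta^2}\ge\frac{\eta^2}{\eta^2+y^2}=\frac{|1+b(\ii y)|^2}4 .
\]
Let $I_1$ and $I_2$ be the integrals of $|(1+b)\Psi|^2\dd\omega$ over
$|y|\le\eta$ and $|y|>\eta$. Both sets have measure $1/2$, so subharmonicity
and Jensen's inequality give
\[
\log\alpha(\eta)^2\le\int\log|(1+b)\Psi|^2\,\dd\omega
\le\tfrac12\log(2I_1)+\tfrac12\log(2I_2).
\]
As $I_2\le2\alpha(\eta)^2$ by~\eqref{lowerb}, we have $I_1\ge\alpha(\eta)^2/8$.
Then~\eqref{lowera} yields
\[
\Ero^2\ge\Erone^2\,I_1/4\ge\alpha(\eta)^2\,\Erone^2/32 .
\]
Finally, $(\zeta_\ast-T_m)(\eta-T_m)^{-1}=I+(\zeta_\ast-\eta)(\eta-T_m)^{-1}$
has norm at most $\zeta_\ast/\eta=\sqrt{24}$. By~\eqref{alpha},
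$\alpha(\zeta_\ast)\le\sqrt{24}\,\alpha(\eta)$, and $\sqrt{24\cdot32}<28$.
\end{proof}

\paragraph{Complex Ritz values, step sizes proportional to the dimension.}
Here we need a zero-free region for the defect. The induction below is modelled
on Barvinok's technique for partition functions~\cite{Ba16}.

\begin{proposition}\label{prop:zero}
Let $0<\beta\le1/2$ and $r=M\beta\ee^{-2\beta}$. If $z_1,\ldots,z_M,z$ have
modulus at most $r$, then
\[
\exp[z_1,\ldots,z_M]\ne0,\qquad
\big|\exp[z_1,\ldots,z_M,z]\big|\le\frac{\ee^{2\beta}}M\,\big|\exp[z_1,\ldots,z_M]\big| .
\]
\end{proposition}

\begin{proof}
Keeping $r$ and the factor $\ee^{2\beta}/M=\beta/r$ fixed, we prove the
assertion for any number $N\ge M$ of nodes by downward induction. By the
Hermite--Genocchi formula, $(N-1)!\exp[z_1,\ldots,z_N]$ is the expectation of
$\exp(\sum_j\theta_jz_j)$, with $\theta$ uniformly distributed on the simplex.
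The exponent is bounded by $r$, and it has mean $z_0=\frac1N\sum_jz_j$ and
variance at most $r^2/(N+1)$. Hence the expectation is $\ee^{z_0}(1+o(1))$ for
$N\to\infty$, uniformly in the nodes. The quotient of the two divided
differences is therefore $\mathcal O(1/N)$, and the assertion holds for large
$N$.

Suppose that it holds for $N+1$ nodes, where $N\ge M$, and let
$G(z)=\exp[z_1,\ldots,z_N,z]$. Since $G'(z)=\exp[z_1,\ldots,z_N,z,z]$, we have
$G\ne0$ and $|G'/G|\le\beta/r$ for $|z|\le r$. Thus $G(z)=G(0)\ee^{w(z)}$ with
$|w|\le\beta$. For $w=x+\ii y$ with $|w|\le1/2$ we have
$-\log\cos y\le y^2\le|w|+x$, so that $\real\ee^w\ge\ee^{-|w|}$.
Differentiating $\exp[z_1+c,\ldots,z_N+c]=\ee^c\exp[z_1,\ldots,z_N]$ at $c=0$
gives $\exp[z_1,\ldots,z_N]=\sum_jG(z_j)$. Consequently,
\[
\big|\exp[z_1,\ldots,z_N]\big|\ge N\ee^{-\beta}|G(0)|\ge M\ee^{-2\beta}|G(z)|>0 . \qedhere
\]
\end{proof}

\begin{theorem}[Sharpness for complex Ritz values]\label{thm:disc}
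Let $M\ge6$ and $\rho=M/(8t)$. Assume that $|\lambda_j-\ii y_0|\le\rho$ for
$j=1,\ldots,M$ and some $y_0\in\R$. Then $\zeta=d'(t)/d(t)$ is well defined,
$\eta=\real\zeta>0$, and
\[
\|L^p_m(t)v\|_2\le\Erb(\zeta)\le
\Erc:=\Big(1+\frac4M\Big)\,\alpha(\zeta)\,\frac{|d(t)|}{\eta}.
\]
With $c_M=(M+4)/(M-4)$ the following estimates hold.
\begin{itemize}
\item[(a)] $\Erc\le2c_M\,\Ero$.
\item[(b)] If $T_m$ is skew-Hermitian, then $\Erc\le c_M\,\Ero$.
\item[(c)] If $\|A-\ii y_0\|_2\le\rho$, then $\Erc\le2c_M\,\|L^p_m(t)v\|_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z_j=\lambda_j-\ii y_0$ and $\Phi(s)=\exp[sz_1,\ldots,sz_M]$.
By~\eqref{defect}, $d(s)$ is a constant multiple of
$s^{M-1}\ee^{\ii y_0s}\Phi(s)$. Hence
\[
\ell(s):=\frac{d'(s)}{d(s)}=\frac{M-1}s+\ii y_0+\chi(s),\qquad
\chi(s)=\frac1{\Phi(s)}\sum_{j=1}^Mz_j\exp[sz_1,\ldots,sz_M,sz_j].
\]
By Proposition~\ref{prop:zero}, $\Phi\ne0$ and $|\chi|\le\rho\,\ee^{2\beta}$ on
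the complex disc $|s|\le8t\beta\ee^{-2\beta}$. The choice $\beta=1/5$ gives
$|\chi|\le M/(5t)$ for $|s|\le t$. The choice $\beta=1/2$ gives
$|\chi|\le\ee M/(8t)$ for $|s|\le4t/\ee$, so that $|\chi'|\le M/t^2$ on $[0,t]$
by Cauchy's estimate. With $\nu=4M/5-1$ we conclude, for $0<s\le t$,
\[
\real\ell(s)\ge\frac\nu s,\qquad |d(s)|\le\Big(\frac st\Big)^\nu|d(t)|,\qquad
|\ell(s)-\zeta|\le\frac{2M(t-s)}{s\,t}.
\]
In particular $\eta\ge\nu/t>0$. Since $d(0)=0$ and $M\ge6$,
\[
\frac{\varepsilon(\zeta)}{|d(t)|}\le2M\int_0^1(1-x)\,x^{\nu-1}\,\dd x
=\frac{2M}{\nu(\nu+1)}\le\frac4M .
\]
Theorem~\ref{thm:upper} now gives the upper bound. From~\eqref{nearconst} at
$z=-\bar\zeta$ we get $2\eta|F(-\bar\zeta)|\ge(1-4/M)|d(t)|$, and (a) follows
from~\eqref{lowera}.

By~\eqref{nearconst} and~\eqref{vN}, every admissible pair satisfies
\begin{equation}\label{twosided}
\|g(A')v'\|_2\ge\Big(1-\frac4M\Big)|d(t)|\,\|u\|_2,\qquad
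u=(\zeta-A')^{-1}\pi_m(A')v' .
\end{equation}
For (b) take $A'=A_c$ from~\eqref{Ac}. The last component of $u$ satisfies
\[
1/u_{m+1}=\zeta-\ii c+\tau^2e_m^\ast(\zeta-T_m)^{-1}e_m .
\]
As $T_m$ is skew-Hermitian, the real part of this number is
$\eta/\alpha(\zeta)^2$, and we choose $c$ such that the imaginary part vanishes.
Then $\eta\|u\|_2^2=\real u_{m+1}=\alpha(\zeta)^2/\eta$, and~\eqref{twosided}
gives (b). Under the assumption of (c),
\[
\|\zeta-A\|_2\le(M-1+M/5+M/8)/t\le2\nu/t\le2\eta .
\]
Thus $\|u\|_2\ge1/(2\eta)$ for $A'=A$, and (c) follows from~\eqref{twosided}.
\end{proof}

\begin{remark}
For $p=0$ the number $t\eta$ is the effective order of the defect introduced
in~\cite[Section~6]{JAK}. So $\Erc$ is a proven counterpart of the effective
order estimate proposed there. Part~(c) compares the bound with the actual
error, uniformly in $m$, whereas asymptotic correctness only concerns the limit
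$t\to0$ for fixed $m$.
\end{remark}

\section{The Hermitian case}\label{sec:herm}

If $A$ is known to be Hermitian and negative semidefinite, the proper benchmark
is the supremum $\Ero^{\mathrm H}\le\Ero$ of the error over Hermitian admissible
pairs. The tridiagonal matrix $T_m$ is then negative definite. Indeed, $T_mx=0$
implies $(V_mx)^\ast AV_mx=0$, hence $AV_mx=0$ and $e_m^\ast x=0$
by~\eqref{arnoldi}, which forces $x=0$.

\begin{theorem}[Upper bound and sharpness in the Hermitian case]\label{thm:herm}
Let $A$ be Hermitian and negative semidefinite, and define
\[
\zeta=\frac{e_m^\ast\varphi_{p+1}(tT_m)e_1}{2t\;e_m^\ast\varphi_{p+2}(tT_m)e_1},\qquad
\kappa=\tau^2e_m^\ast T_m^{-1}(T_m-\zeta)^{-1}e_m>0,\qquad
\Erh=\frac{\Erone}{\sqrt{1+\kappa}} .
\]
Then, for all $t$, $m$ and $p$,
\[
\|L^p_m(t)v\|_2\le\Erh\le\sqrt3\;\Ero^{\mathrm H}.
\]
\end{theorem}

\begin{proof}
Since $\frac{\dd}{\dd s}\big(s^{k+1}\varphi_{k+1}(sz)\big)=s^k\varphi_k(sz)$,
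the density $f$ in~\eqref{density} has mean $\mu=1/(2\zeta)$. Its tail
$h(r)=\int_r^\infty f$ is log-concave, with $h(0)=1$ and integral $\mu$, and
\[
F(z)/\Erone=1+z\int_0^\infty\ee^{rz}h(r)\,\dd r .
\]
Jensen's inequality and~\eqref{crossing} give
$\ee^{\mu z}\le F(z)/\Erone\le1/(1-\mu z)$ for $z\le0$. Moreover, for $x\ge0$,
\[
\ee^x(3-x)\le3+2x+\frac{x^2}2-\frac{x^4}{24}\le3(1+x).
\]
Squaring the bounds for $F$ and taking $x=-z/\zeta$, we arrive at
\begin{equation}\label{sandwich}
\frac43\,\frac{\zeta}{\zeta-z}-\frac13\le\frac{F(z)^2}{\Erone^2}\le\frac\zeta{\zeta-z},
\qquad z\le0 .
\end{equation}

We use the Gauss--Radau matrix with a node at zero, see~\cite{GM10},
\[
R(\tau)=\begin{bmatrix}T_m&\tau e_m\\ \tau e_m^\ast&\tau^2e_m^\ast T_m^{-1}e_m\end{bmatrix}\preceq0 .
\]
Taking a Schur complement shows
\begin{equation}\label{radau}
\zeta\,e_{m+1}^\ast\big(\zeta-R(\tau)\big)^{-1}e_{m+1}=\frac1{1+\kappa}.
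\end{equation}
Extend $v_1,\ldots,v_{m+1}$ to an orthonormal basis. The Schur complement of
$T_m$ in $A$ is negative semidefinite, which means $A\preceq R(\tau)\oplus0$ in
this basis. Hence $(\zeta-A)^{-1}\preceq(\zeta-R(\tau)\oplus0)^{-1}$,
and~\eqref{sandwich} and~\eqref{radau} yield
\[
\|F(A)v_{m+1}\|_2^2\le\Erone^2\,\zeta\,v_{m+1}^\ast(\zeta-A)^{-1}v_{m+1}\le\Erh^2 .
\]

For the second inequality, consider in $\C^{m+2}$
\[
y=\frac{e_{m+1}+\sqrt\kappa\,e_{m+2}}{\sqrt{1+\kappa}},\qquad
w=\frac{\sqrt\kappa\,e_{m+1}-e_{m+2}}{\sqrt{1+\kappa}},\qquad
B_s=\big(R(\tau)\oplus0\big)-s\,ww^\ast,\quad s>0 .
\]
The pairs $(B_s,e_1)$ are Hermitian and admissible. In the basis
$e_1,\ldots,e_m,y$, the compression of $B_s$ to $w^\perp$ is
$R'=R(\tau/\sqrt{1+\kappa})$. Block inversion shows that
$(\zeta-B_s)^{-1}\to(\zeta-R')^{-1}\oplus0$ for $s\to\infty$. Since $F(z)\to0$
for $z\to-\infty$, also $F(B_s)\to F(R')\oplus0$. We apply~\eqref{sandwich}, and
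then~\eqref{radau} with $\kappa$ replaced by $\kappa/(1+\kappa)<1$:
\[
\lim_{s\to\infty}\|F(B_s)e_{m+1}\|_2^2=\frac{y^\ast F(R')^2y}{1+\kappa}
\ge\frac{\Erone^2}{1+\kappa}\Big(\frac43\cdot\frac12-\frac13\Big)=\frac{\Erh^2}3 . \qedhere
\]
\end{proof}

Compared with $\Erone$, the bound $\Erh$ requires one more $\varphi$-function of
$T_m$ and two tridiagonal solves. No further multiplication by $A$ is needed.

\section{Examples}\label{sec:ex}

In both examples $n>m$, $v=e_1$ and $p=0$. Then $T_m$ is the leading block of
$A$, and $\tau=\gamma_m=1$.

\paragraph{Heat equation.}
Let $A=\tridiag(1,-2,1)$ and $t=c\,(m+1)^2$ with fixed $c>0$. The Ritz values
are $\lambda_j=-4\sin^2\frac{j\pi}{2(m+1)}$, so that
$4j^2\le(m+1)^2|\lambda_j|\le\pi^2j^2$. The defect is a multiple of the density
of $S=\sum_{j=1}^mE_j/|\lambda_j|$, with independent standard exponential random
variables $E_j$. This density is bounded by $|\lambda_1|$, and
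\[
\mathbb P(S\le t)\ge\mathbb P\Big(\sum_{j=1}^\infty\frac{E_j}{4j^2}\le c\Big)>0
\]
independently of $m$. Hence $K\le|\lambda_1|/\mathbb P(S\le t)$ and
$\zeta_\ast=\mathcal O(m^{-2})$. The squared last component of the normalized
eigenvector for $\lambda_1$ is
$\frac2{m+1}\sin^2\frac\pi{m+1}\ge8/(m+1)^3$. Therefore
$\alpha(\zeta_\ast)^2\le(m+1)^3(\zeta_\ast+|\lambda_1|)^2/8=\mathcal O(1/m)$, and
\[
\Erb(\zeta_\ast)\le\frac{C}{\sqrt m}\,\Eri
\]
with $C$ depending only on $c$. By Theorem~\ref{thm:herm},
$\Erh\le\sqrt3\,\Erb(\zeta_\ast)$, so the same holds for $\Erh$. Thus even the
exact defect integral overestimates the error by an unbounded factor for this
standard problem.

\paragraph{Free Schr\"odinger equation.}
Let $A=\tridiag(1,0,-1)$, with $+1$ on the subdiagonal. Up to a diagonal unitary
similarity and an imaginary shift, this is $\ii$ times the discrete Laplacian.
The Ritz values lie in $\ii[-2,2]$, so $\Erxi=\Era=t^m/m!$. For $t=m/16$ and
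$m\ge6$, Theorem~\ref{thm:disc} applies, with $\eta\ge\nu/t\ge10$. The
substitution $z=u-1/u$ gives
\[
\det(z-T_m)=\frac{u^{m+1}-(-u)^{-m-1}}{u+1/u}.
\]
We estimate $d(t)=\frac1{2\pi\ii}\oint\ee^{tz}\det(z-T_m)^{-1}\dd z$ on the
contour $|u|=16$, where $\real z\le16-1/16$. This gives
$|d(t)|\le C(\ee/16)^m\ee^{-m/256}$. By Stirling's formula,
\[
\Erc\le C'\sqrt m\;\ee^{-m/256}\,\Era
\]
with an absolute constant $C'$. On the other hand, $\Erc$ exceeds the actual
error by a factor of at most $2c_m$, by Theorem~\ref{thm:disc}(c).

\section{Summary and outlook}

We have determined the smallest error bound which can be deduced from the
Krylov data in the nonexpansive case, and we have shown that it is computable.
A smaller bound requires further information, such as a spectral enclosure,
the dimension $n$, or additional Arnoldi steps. The closed-form bounds $\Erh$
and $\alpha(\zeta_\ast)\Erone$ are strictly smaller than the defect integral,
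and they are optimal up to absolute constants for every step size.

For complex Ritz values, constant-factor optimality of a closed-form bound has
been proved only under the step size restriction of Theorem~\ref{thm:disc}.
Beyond this range Theorems~\ref{thm:upper} and~\ref{thm:opt} remain valid, and
Corollary~\ref{cor:skew} gives the factor $\sqrt{m+1}$ for skew-Hermitian
problems. Our proofs use the orthogonality of the Krylov basis; the effect of
its loss in floating point arithmetic has not been analyzed here.

\begin{thebibliography}{99}\small
\bibitem{AM02} J.~Agler, J.E.~McCarthy: Pick Interpolation and Hilbert Function Spaces. AMS, 2002.
\bibitem{BP75} R.E.~Barlow, F.~Proschan: Statistical Theory of Reliability and Life Testing. Holt, Rinehart and Winston, 1975.
\bibitem{Ba16} A.~Barvinok: Combinatorics and Complexity of Partition Functions. Springer, 2016.
\bibitem{BC15} S.G.~Bobkov, G.P.~Chistyakov: On concentration functions of random variables. J. Theoret. Probab. 28 (2015).
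\bibitem{BGH13} M.A.~Botchev, V.~Grimm, M.~Hochbruck: Residual, restarting, and Richardson iteration for the matrix exponential. SIAM J. Sci. Comput. 35 (2013).
\bibitem{CM97} E.~Celledoni, I.~Moret: A Krylov projection method for systems of ODEs. Appl. Numer. Math. 24 (1997).
\bibitem{CGMM22} T.~Chen, A.~Greenbaum, C.~Musco, C.~Musco: Error bounds for Lanczos-based matrix function approximation. SIAM J. Matrix Anal. Appl. 43 (2022). arXiv:2106.09806.
\bibitem{CP26} T.~Chen, D.~Persson: Optimal near-optimality bounds for the Lanczos method for matrix functions. arXiv:2608.07160 (2026).
\bibitem{DT14} Y.~Drori, M.~Teboulle: Performance of first-order methods for smooth convex minimization: a novel approach. Math. Program. 145 (2014).
\bibitem{DGK98} V.~Druskin, A.~Greenbaum, L.~Knizhnerman: Using nonorthogonal Lanczos vectors in the computation of matrix functions. SIAM J. Sci. Comput. 19 (1998).
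\bibitem{FKLR13} A.~Frommer, K.~Kahl, Th.~Lippert, H.~Rittich: 2-norm error bounds and estimates for Lanczos approximations to linear systems and rational matrix functions. SIAM J. Matrix Anal. Appl. 34 (2013).
\bibitem{FS16} A.~Frommer, M.~Schweitzer: Error bounds and estimates for Krylov subspace approximations of Stieltjes matrix functions. BIT 56 (2016).
\bibitem{GM10} G.H.~Golub, G.~Meurant: Matrices, Moments and Quadrature with Applications. Princeton University Press, 2010.
\bibitem{HL97} M.~Hochbruck, C.~Lubich: On Krylov subspace approximations to the matrix exponential operator. SIAM J. Numer. Anal. 34 (1997).
\bibitem{Ja22} T.~Jawecki: A study of defect-based error estimates for the Krylov approximation of $\varphi$-functions. Numer. Algorithms 90 (2022). arXiv:2001.11922.
\bibitem{JAK} T.~Jawecki, W.~Auzinger, O.~Koch: Computable upper error bounds for Krylov approximations to matrix exponentials and associated $\varphi$-functions. BIT 60 (2020). arXiv:1809.03369.
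\bibitem{JL15} Z.~Jia, H.~Lv: A posteriori error estimates of Krylov subspace approximations to matrix functions. Numer. Algorithms 69 (2015).
\bibitem{KN77} M.G.~Krein, A.A.~Nudelman: The Markov Moment Problem and Extremal Problems. AMS, 1977.
\bibitem{Le14} R.B.~Leech: Factorization of analytic functions and operator inequalities. Integral Equations Operator Theory 78 (2014).
\bibitem{Lu08} C.~Lubich: From Quantum to Classical Molecular Dynamics: Reduced Models and Numerical Analysis. EMS, 2008.
\bibitem{Pa78} S.~Parrott: On a quotient norm and the Sz.-Nagy--Foia\c s lifting theorem. J. Funct. Anal. 30 (1978).
\bibitem{Pa02} V.~Paulsen: Completely Bounded Maps and Operator Algebras. Cambridge University Press, 2002.
\bibitem{Pr73} A.~Pr\'ekopa: On logarithmic concave measures and functions. Acta Sci. Math. (Szeged) 34 (1973).
\bibitem{Ri57} H.~Richter: Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten. Bl. Dtsch. Ges. Versicherungsmath. 3 (1957).
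\bibitem{Sa92} Y.~Saad: Analysis of some Krylov subspace approximations to the matrix exponential operator. SIAM J. Numer. Anal. 29 (1992).
\bibitem{Sa03} Y.~Saad: Iterative Methods for Sparse Linear Systems, 2nd edn. SIAM, 2003.
\bibitem{Si24} I.~Simunec: Error bounds for the approximation of matrix functions with rational Krylov methods. Numer. Linear Algebra Appl. 31 (2024).
\bibitem{VL78} C.F.~Van Loan: Computing integrals involving the matrix exponential. IEEE Trans. Automat. Control 23 (1978).
\bibitem{WY17} H.~Wang, Q.~Ye: Error bounds for the Krylov subspace methods for computations of matrix exponentials. SIAM J. Matrix Anal. Appl. 38 (2017).
\end{thebibliography}

\end{document}
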